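\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathbb{T}}
\newcommand{\Init}{\mathbf{0}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\mathbb{N}}
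\newcommand{\UU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\MK}{\mathbb{K}}
\newcommand{\MD}{\mathbb{D}}
\newcommand{\loc}{{\bigcirc}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Coherence of computation rules in dependent type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the strict computation rules of Martin-L\"of type theory are conservative over their weak variants, in the presence of universes and without uniqueness of identity proofs. Bocquet had reduced such statements to an acyclicity condition. We remove that condition for the $\beta$-rules of identity types, $\Pi$-types and inductive types, for the $\eta$-laws, and for strict propositions and strict arithmetic. The only remaining hypothesis is that the weak theory is homotopy invariant, and it is necessary whenever the strong theory has strict $\Pi$-types. Univalence implies it for the usual type formers, so homotopy type theory with no strict computation rule is Morita equivalent to homotopy type theory with all of them. For arbitrary equational extensions of the same theories, we show that acyclicity suffices without Bocquet's two side conditions.
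\end{abstract}

\maketitle

\section{Introduction}

A computation rule of a dependent type theory can be stated in two ways. It can be a \emph{strict} equality, which the type checker uses silently, or it can be \emph{weak}, that is, witnessed by a term of an identity type. Strict rules make a theory easier to use, and weak rules make it easier to model. One would like to know that the choice has no effect on what can be constructed.

Under uniqueness of identity proofs (UIP), the basic result is Hofmann's conservativity theorem~\cite{Hof95}. Without UIP, the question was raised for the computation rule of identity types in~\cite{WeakJ}. Isaev~\cite{Isa18} introduced the appropriate notion of conservativity, Morita equivalence, and established it for unit types. Spadetto~\cite{Spa23} proved a conservativity result for a restricted class of types.

The closest earlier work is due to Bocquet~\cite{Boc20}, whose framework we use. Let $\Th_s$ be obtained from $\Th_w$ by making a family $\Th_e$ of internal equalities strict. His main theorem~\cite[Theorem~8.4]{Boc20} says that the two theories are Morita equivalent under three hypotheses:
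\begin{enumerate}
\item[(i)] $\Th_w$ has $\Pi$-types with a strict $\beta$-rule;
\item[(ii)] $\Th_e$ contains the computation rule of identity types;
\item[(iii)] the higher congruences freely generated by $\Th_e$ are acyclic.
\end{enumerate}
His Conjecture~8.1 would replace (i) and (ii) by the existence of a semi-model structure. The later paper~\cite{Boc23} extends the framework, and leaves open both a version of this conjecture and the verification of (iii). Uemura~\cite{Uem22} proves coherence theorems for $\infty$-type theories by normalization. The internal language theorems of~\cite{NU22,Mar26,Pet26} compare type theories with $\infty$-categories, taking strict computation rules as given on the syntactic side. Recent work~\cite{CS26,Kra26} still lists the conservativity of strict rules among the things to be established.

We remove all three hypotheses for a class of extensions that we call \emph{standard}. In their place we assume that $\Th_w$ is \emph{homotopy invariant}: freely adding a term, together with an internal equality to an existing term, is conservative. This follows from (i), and also from the existence of a semi-model structure.

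\begin{exas}\label{exas:intro}
The following extensions are standard, also in the presence of arbitrary axioms. They cover four of the six items of~\cite[Examples~1.1]{Boc20}.
\begin{itemize}
\item Making strict any of the $\beta$-rules of $\Id$, $\Pi$, $\Sigma$, finite sums, $\Nat$ and $\mathsf W$, or the rules for point constructors of higher inductive types, and adding the $\eta$-laws of $\Pi$, $\Sigma$ and $\mathbf 1$.
\item Making $\Nat$ a strict commutative semiring, while keeping its strict eliminator.
\item Making a copy of the universe of propositions strictly proof-irrelevant.
\item Making the axioms strict in a copy of the universe of rings, or of another kind of algebraic structure on sets.
\end{itemize}
\end{exas}

The proof does not use normalization. We replace the sets of types and terms of the weak theory by spaces, whose paths are the internal equalities that become reflexivities in the strong theory. We then rebuild the operations on these spaces so that the desired rules hold strictly, while keeping them fixed on two open subtoposes: one carries the weak syntax and the other the strong syntax.

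Several ingredients are borrowed. Space-valued presheaves and the opposite of the category of models are both suggested at the end of~\cite{Boc20}. Spans of models come from~\cite{KL18}, and constructions relative to an open proposition from~\cite{SH21}. Shulman's universes~\cite{Shu19} are used for strictification in~\cite{NU22,Pet26,Mar26}, in the last case relative to a sieve. Obtaining a strict rule from a cofibration followed by a trivial fibration goes back to Swan's identity types, and our inductive version resembles his W-types with reductions~\cite{Swa18}.

\subsection*{Outline of the paper}

Section~\ref{sec:background} collects the results that we quote, and Section~\ref{sec:standard} defines standard theories. Sections~\ref{sec:site} and~\ref{sec:spans} construct the spaces of types and terms, and Section~\ref{sec:blocks} constructs the operations. In Section~\ref{sec:coherence} we deduce two coherence theorems.

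\begin{thm*}[Simplified statement of Theorem~\ref{thm:main}]
Every standard extension $\Th_w\to\Th_s$ of a homotopy invariant theory is a Morita equivalence. If $\Th_s$ has $\Pi$-types with a strict $\beta$-rule, homotopy invariance of $\Th_w$ is also necessary.
\end{thm*}

\begin{thm*}[Simplified statement of Theorem~\ref{thm:acyclic}]
For an arbitrary equational extension of a homotopy invariant standard theory, hypothesis (iii) alone implies Morita equivalence.
\end{thm*}

In Section~\ref{sec:hott} we derive homotopy invariance from univalence. This gives a statement with no hypothesis left.

\begin{thm*}[Simplified statement of Theorem~\ref{thm:hott}]
Homotopy type theory with only weak computation rules is Morita equivalent to homotopy type theory with strict $\beta$-rules and $\eta$-laws.
\end{thm*}

\section{Background}\label{sec:background}

We assume the axiom of choice and arbitrarily large inaccessible cardinals.

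\subsection{Theories and models}

A \textbf{theory} is a possibly infinite signature over cumulative categories with families with universes and weak identity types, as in~\cite{Boc20}. It has sorts $\Ty_n$ and $\Tm\,A$, isomorphisms $\Tm\,\UU_n\cong\Ty_n$ and $\Tm(\mathsf{Lift}\,A)\cong\Tm\,A$, and operations $\Id$, $\refl$, $\J$ and $\J_\beta$, where $\J$ is based path induction. Our $\Pi$-types always come with the extensionality structure of~\cite[Definition~3.5]{Boc20}. We write $C\sslash\Gamma$ for the contextual slice of a model $C$.

A morphism of models $F$ is a \textbf{weak equivalence} if, for every type $\Gamma\vdash A$ and term $F\Gamma\vdash a:FA$, there is a term $a_0:A$ such that $\Id\,(Fa_0)\,a$ is inhabited. We call $a_0$ a \emph{weak lift} of $a$. Because of the universes, this also covers types. If we can always arrange $Fa_0=a$, then $F$ is a \textbf{strong equivalence}. Cofibrations are the maps with the left lifting property against strong equivalences. A \textbf{cellular} model $\Init_w[X]$ is one freely generated by terms. A \textbf{basic $J$-extension} is a free extension
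\[ C\to C[\Gamma\vdash b:A,\ \Gamma\vdash p:\Id\,a\,b], \]
and \emph{contextual fibrations} are the maps with the right lifting property against these.

An extension $\Th_w\to\Th_s$ by equations is a \textbf{Morita equivalence} if $\eta:\Init_w[X]\to\Init_s[X]$ is a weak equivalence for every cellular model; see~\cite[Proposition~5.4]{Boc20}.

\begin{defi}
A theory is \textbf{homotopy invariant} if every basic $J$-extension of a cellular model is a weak equivalence.
\end{defi}

This property is the consequence of a semi-model structure that is used in~\cite{Boc20}. It is closely related to external univalence~\cite{Boc22}. We quote the following from~\cite{Boc20}.
\begin{enumerate}
\item[(B1)] Weak equivalences of contextual models satisfy 2-out-of-3 and are closed under retracts. The strong equivalences are the weak equivalences that are contextual fibrations (Proposition~4.5).
\item[(B2)] Weak identity types lift to telescopes, with a parametrized eliminator (Sections~3.3 and~3.4). Freely adding a closed element of a contractible telescope to a contextual model is a weak equivalence (Proposition~4.8).
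\item[(B3)] A theory is homotopy invariant if it is semi-model, or if it has $\Pi$-types with a strict $\beta$-rule (Propositions~4.7 and~4.10).
\end{enumerate}

An \textbf{arity} is a finite dependent list of sorts of the form
\[ Y::=\Ty_n\mid\Tm\,A\mid (x:\Tm\,A)\to Y. \]
Arities are the premises of operations, and we identify an arity with the finite cellular model that it generates. A \textbf{structure} in a presheaf topos is an internal family $(\Ty_n,\Tm_n)$ with the operations and equations of the theory. It interprets each arity $\Xi$ by an object $\sem\Xi$. It also gives a model whose contexts are the objects of the topos.

\subsection{Fibration categories}

By a fibration category we mean a category of fibrant objects~\cite{Bro73}. Let $\CK$ be one, let $\gamma:\CK\to\CL$ be its $\infty$-categorical localization, and let $\CK(k)$ be the fibration category of fibrations over $k$.
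\begin{enumerate}
\item[(F1)] $\CL$ has finite limits, and $\gamma$ preserves the terminal object and pullbacks of fibrations~\cite[Proposition~7.5.6]{Cis19}.
\item[(F2)] The localization of $\CK(k)$ is $\CL_{/\gamma k}$~\cite[Corollary~7.6.13]{Cis19}.
\item[(F3)] Every morphism of $\CL$ is homotopic to $\gamma(f)\gamma(w)^{-1}$ for some $f$ and some trivial fibration $w$~\cite{Bro73}.
\end{enumerate}
A presheaf of spaces on $\CK$ is \textbf{local} if it inverts the weak equivalences. By Ken Brown's lemma, it is enough to invert the trivial fibrations. We write $\loc$ for the reflection onto local presheaves, and call the maps that it inverts \textbf{local equivalences}. With $y$ the Yoneda embedding, we have $\loc yk\simeq\CL(\gamma-,\gamma k)$.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $Z\to Y\to X$ are maps of local presheaves, the dependent product $\Pi_{Y\to X}Z$ is local.
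\item For every map $k'\to k$, the map $yk'\to yk\times_{\loc yk}\loc yk'$ is a local equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the orthogonal factorization system generated by the maps $y(w)$, for $w$ a trivial fibration. A presheaf is local exactly when its map to $1$ is in the right class. So maps between local presheaves are in the right class, the units $X\to\loc X$ are in the left class, and the left class consists of local equivalences.

Trivial fibrations are stable under pullback, and every presheaf is a colimit of representables. Hence every pullback of a generator is a colimit of generators. By adjunction, the right class is closed under dependent products, which gives (1). By adjunction again, the left class is stable under pullback. Thus $yk\times_{\loc yk}\loc yk'\to\loc yk'$ is a local equivalence, and (2) follows by 2-out-of-3.
\end{proof}

\subsection{Simplicial presheaves}

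We use the injective model structure on simplicial presheaves over a category. Its cofibrations are the monomorphisms and its weak equivalences are objectwise. It is simplicial, cartesian and right proper. Dependent products along fibrations preserve fibrations and compute the $\infty$-categorical dependent products. Every map between discrete presheaves is a fibration. We use the word \emph{ambient} for the homotopy type theory of fibrations, whose identity types are spaces of paths $\Delta^1\to X$.

Let $\kappa$ be an inaccessible cardinal larger than the indexing category.
\begin{enumerate}
\item[(S1)] There is a fibration $\widetilde V\to V$ with $\kappa$-small fibres, where $V$ is fibrant and smaller than the next inaccessible, with the following property. If $A\to B$ is a monomorphism and $E\to B$ is a fibration with $\kappa$-small fibres, every pullback square from $E|_A$ to $\widetilde V$ extends to one from $E$. This universe models $\Pi$-types with function extensionality and identity types~\cite[Sections~5, 6 and~8]{Shu19}.
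\item[(S2)] Let $i:A\to B$ be a monomorphism, $E\to B$ a fibration, and $T\to i^*E$ a weak equivalence of fibrations over $A$. Then $G=E\times_{i_*i^*E}i_*T$ is a fibration over $B$ that restricts to $T$, and $G\to E$ is a weak equivalence~\cite[Theorem~3.4.1]{KL21},~\cite[Section~3]{Shu15}.
\end{enumerate}

A sieve $\varphi$ of the indexing category is a subterminal presheaf. We say that something holds \emph{under} $\varphi$ if it holds after restriction to the sieve, and \emph{outside} $\varphi$ if it holds at the remaining objects. Restriction to a sieve preserves limits, dependent products and fibrations, so it acts on structures. If $X$ is discrete under $\varphi$, then the exponential $X^\varphi$ is discrete.

\begin{lem}\label{lem:factor}
Every map $f:X\to B$ has factorizations $X\to X'\to B$, with $X'\to B$ invertible under $\varphi$, of each of the following kinds.
\begin{enumerate}
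\item The second map is a fibration and the first is a weak equivalence outside $\varphi$. If $X$ and $B$ are $\kappa$-small, so is $X'$.
\item The second map is a trivial fibration and the first is injective outside $\varphi$. If $f$ has $\kappa$-small fibres, so does $X'\to B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ be the inclusion of the complement of $\varphi$. Factor $j^*f$ through an object $Z$, using the small object argument for (1) and the fibrewise partial map classifier for (2). Put $X'=B\times_{j_*j^*B}j_*Z$. The functor $j_*$ is right Quillen, its values are terminal under $\varphi$, and $j^*j_*\cong\id$.
\end{proof}

\section{Standard type theories}\label{sec:standard}

A \textbf{rule} is an operation $p:(\delta:\Delta)\to\Tm(\Id\,a\,b)$. It is \textbf{strict} if the theory contains the equations $a=b$ and $p=\refl$, and \textbf{weak} otherwise.

\begin{defi}\label{def:standard}
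A \textbf{standard theory} is obtained from cumulative categories with families with universes by adding a well-ordered sequence of blocks, starting with those of the identity types. Each block is typed in the theory formed by the earlier ones, and each of its rules may be weak or strict. The possible blocks are the following.
\begin{enumerate}
\item An \emph{operation} $o:(\xi:\Xi)\to\Ty_n$ or $o:(\xi:\Xi)\to\Tm(P\,\xi)$, for any arity $\Xi$.
\item An \emph{operation with a computation rule}: an operation $o:(\xi:\Xi)\to\Tm(P\,\xi)$ and a rule
\[ o_\beta:(\delta:\Delta)\to\Tm(\Id\,(o\,(c\,\delta))\,(t\,\delta)). \]
Here $c:\Delta\to\Xi$ is a substitution with a retraction, and $c$, its retraction and the term $t$ belong to the earlier theory.
\item A \emph{data type}: a type former $X:(\theta:\Theta)\to\Ty_n$ and finitely many constructors
\[ c_k:(\theta:\Theta)(u:Y_k\,\theta)(v:Z_k\,\theta\,u\to\Tm(X\,\theta))\to\Tm(X\,\theta). \]
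Here $Y_k$ is an arity and $Z_k$ is a finite sum of telescopes, so that $v$ is a finite list of recursive arguments. Both are built from sorts $\Tm\,A$ of level at most $n$ and sorts $\Ty_m$ with $m<n$.
\item An \emph{eliminator} for an earlier data type: an operation
\[ e:(\theta:\Theta)(\zeta:\Xi\,\theta)(x:\Tm(X\,\theta))\to\Tm(P\,\theta\,\zeta\,x) \]
and, omitting $\theta$ and $\zeta$, rules $\beta_k(u,v):\Id\,(e\,(c_k\,u\,v))\,(t_k\,u\,v\,(e\circ v))$. The $t_k$ are terms of the earlier theory.
\item A \emph{set}: a type former $X:(\theta:\Theta)\to\Ty_n$ for which the whole theory proves UIP.
\item An \emph{arithmetic type}: a data type $\Nat$ with constructors $0$ and $\suc$, together with binary operations $+$ and $\times$. The whole theory must prove UIP for $\Nat$ and have a term $\pred$ with $\pred(\suc\,x)=x$ strictly.
\item A \emph{law}: a rule whose two sides are either terms of a set, or expressions in variables, $0$, $\suc$, $+$ and $\times$ of an arithmetic type that denote the same polynomial.
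\end{enumerate}
A standard theory may also contain the \textbf{$\eta$-law} of the data types $\Pi$, $\Sigma$ or $\mathbf 1$, provided that the corresponding $\beta$-rules are strict. The $\eta$-law then says that the constructor is invertible.

A \textbf{standard extension} $\Th_w\to\Th_s$ is a pair of standard theories with the same blocks, where $\Th_s$ has all the strict rules and $\eta$-laws of $\Th_w$.
\end{defi}

The operations $\J$, $\funext$ and $\funext\text{-}\app$, with their rules, are blocks of kind (2). For $\J$, the substitution $c$ sends $(A,x,P,d)$ to $(A,x,P,d,x,\refl)$. The $\Pi$-type is a data type with constructor $\lam$ and eliminator $\app$. The types $\Sigma$, $\mathbf 0$, $\mathbf 1$, $A+B$, $\Nat$ and $\mathsf W$ are data types with their dependent eliminators. Axioms are of kind (1), and so are path constructors and their weak rules.

A universe of strict propositions consists of a type $\mathsf{SProp}$, a set $\mathsf{El}\,P$ for $P:\mathsf{SProp}$, the law that any two elements of $\mathsf{El}\,P$ are equal, and an axiom saying that $\mathsf{El}$ is an equivalence onto the propositions. Universes of strict rings are presented in the same way.

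\section{A fibration category relating two syntaxes}\label{sec:site}

In Sections~\ref{sec:site} to~\ref{sec:blocks} we fix a homotopy invariant theory $\Th_w$ and a contextual model $S$ of it. In the applications, $S$ is the initial model of $\Th_s$. We also fix an inaccessible cardinal bounding both, and use it for the word \emph{small} in this section.

\subsection{Cofibrant models}

Let $\CF$ be the opposite of the category of small cofibrant contextual models of $\Th_w$. Its fibrations are the cofibrations of models, and its weak equivalences are those of models. Arities are objects of $\CF$, and operations are morphisms of $\CF$. If $A$ is a closed type of $\Xi\in\CF$, we write $\Xi.A$ for the model $\Xi[a:A]\cong\Xi\sslash A$.

\begin{prop}\label{prop:F}
The category $\CF$ is a fibration category. Every fibration $\Xi_1\to\Xi.A$ has a dependent product $\Pi_A\Xi_1\to\Xi$, which is a fibration, and $\Pi_A$ preserves trivial fibrations.
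\end{prop}
\begin{proof}
A basic $J$-extension of a cofibrant model is a retract of a basic $J$-extension of a cellular model, so it is a weak equivalence. The same holds for transfinite composites, since every term of the colimit comes from some stage.

Let $i$ be a cofibration between cofibrant models that is a weak equivalence. Factor it as such a composite followed by a contextual fibration. By (B1), the second factor is a strong equivalence, so $i$ is a retract of the first. Thus the trivial fibrations of $\CF$ are exactly the maps of models with the left lifting property against contextual fibrations. In particular they are stable under pullback in $\CF$. The remaining axioms follow from (B1) and the small object argument.

The functor $D\mapsto D\sslash A$, from contextual models under $\Xi$ to contextual models under $\Xi.A$, preserves limits and filtered colimits. So it has a left adjoint $\Pi_A$. The functor preserves strong equivalences and contextual fibrations, so $\Pi_A$ preserves both left classes.
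\end{proof}

On arities, $\Pi_A$ is the formation of the sort $(x:\Tm\,A)\to Y$.

\begin{lem}\label{lem:constructor}
The constructors of $\Pi$, $\Sigma$ and $\mathbf 1$ are weak equivalences of $\CF$.
\end{lem}
\begin{proof}
Each constructor $c$ has an inverse $d$ up to internal equality, given by $\app$, by the projections, or trivially. For $\Pi$ this uses $\funext$, and the equality between $dc$ and the identity is pointwise.

Such a homotopy is a section of the first projection out of an extension by a singleton. That projection is a weak equivalence, by homotopy invariance or (B2). So is the second projection, since both have the section $\refl$. Hence $cd$ and $dc$ are weak equivalences.

Finally, if $F$ and $G$ are morphisms of models such that $GF$ and $FG$ are weak equivalences, then so is $F$. Indeed, given a term $b$, choose $a$ with $GFa$ internally equal to $Gb$. Applying $F$ and lifting along $FG$ gives an equality between $Fa$ and $b$.
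\end{proof}

\subsection{Gluing in the model $S$}

Let $\CS$ be the category of small presheaves on $S$. Define $N:\CF\to\CS$ by
\[ N\Xi(\Gamma)=\operatorname{Hom}(\Xi,\ S\sslash\Gamma). \]
This functor preserves the terminal object and pullbacks of fibrations, and sends the arities $\Ty_n$ and $\Tm_n$ to the family of $S$. It preserves $\Pi_A$: given $f:\Xi\to S\sslash\Gamma$, the extensions of $f$ to $\Pi_A\Xi_1$ are the maps $\Xi_1\to S\sslash(\Gamma.fA)$ under $\Xi.A$.

\begin{con}
The category $\CK$ has two kinds of objects: the objects $R$ of $\CS$, and the triples $(R,\Xi,\xi)$ with $\Xi\in\CF$ and $\xi:R\to N\Xi$. In both cases we write $\pi k$ for the component $R$ of $k$. A map between triples is a commuting pair of maps. A map from $R\in\CS$ to any $k$ is a map $R\to\pi k$. There are no maps from a triple to an object of $\CS$.

A map is a \emph{fibration} if its domain is in $\CS$, or if its $\CF$-component is a fibration. It is a \emph{weak equivalence} if it is an isomorphism of $\CS$, or a map of triples that is invertible on $R$ and a weak equivalence on $\Xi$.
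\end{con}

This is a fibration category. Pullbacks of fibrations are computed componentwise, and lie in $\CS$ when one of the three objects does. A map of triples is factored by factoring its $\CF$-component.

We put $\ul\Xi=(N\Xi,\Xi,\id)$, which defines a fully faithful functor $\CF\to\CK$. For $A:k\to\ul{\Ty_n}$, let $k.A$ be the pullback of $\ul{\Tm_n}$. Every fibration $k_1\to k.A$ has a dependent product $\Pi_Ak_1\to k$, again computed componentwise, and $\Pi_A$ preserves trivial fibrations. The functor $\Xi\mapsto y\ul\Xi$ preserves pullbacks of fibrations and $\Pi_A$. It therefore defines a $\Th_w$-structure $\MK$ in presheaves of sets on $\CK$, with $\sem\Xi=y\ul\Xi$. On the sieve $\CS$, this structure is the Yoneda image of the structure of $S$.

\begin{lem}\label{lem:site}
\leavevmode
\begin{enumerate}
\item The unit $yk\to\loc yk$ is an equivalence at the objects of $\CS$.
\item The comparison $\loc y(\Pi_Ak_1)\to\Pi_{\loc y(k.A)\to\loc yk}\,\loc yk_1$ is an equivalence.
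\item For a weak equivalence $\Xi'\to\Xi$ of $\CF$, the map
\[ \loc y\ul{\Xi'}\to\loc y\ul\Xi\times_{\CS(\pi-,N\Xi)}\CS(\pi-,N\Xi') \]
is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\star$ be the terminal object of $\CS$. Then $\star\times k=\pi k$, and $\CK(\star)=\CS$ has only isomorphisms as weak equivalences. By (F1) and (F2), $\CL(R,k)\simeq\CS(R,\pi k)$.

(2) We adapt the argument of~\cite{Kap17}. Both sides are local, by Lemma~\ref{lem:local}(1). By (F3) and factorization, it suffices to compare their fibres over a point of $\loc yk$ given by a fibration $k'\to k$. By Lemma~\ref{lem:local}(2) and (F1), these fibres are
\[ \CL_{/k}(k',\Pi_Ak_1)\qquad\text{and}\qquad\CL_{/k.A}(k'.A,k_1). \]
Pullback and $\Pi_A$ form an adjunction between $\CK(k)$ and $\CK(k.A)$. Both preserve weak equivalences, by Ken Brown's lemma. So the adjunction descends to the localizations, and we conclude by (F2).

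(3) The presheaf $\CS(\pi-,N\Xi)$ is represented by the triple $(N\Xi,1,!)$, and it is local because $\pi$ inverts weak equivalences. By (F1), the map in question is the image under $\loc y$ of $(N\Xi',\Xi')\to(N\Xi',\Xi)$. This is a weak equivalence of $\CK$.
\end{proof}

\section{Spaces of types and terms}\label{sec:spans}

Let $\Lambda$ be the poset $l<m>r$, and let $\CG$ be the category of simplicial presheaves on $\CK\times\Lambda$. Its objects are spans $X_l\leftarrow X_m\to X_r$. We use the sieves
\[ \mathsf l=\CK\times\{l\},\quad \mathsf r=\CK\times\{r\},\quad \mathsf s=\CS\times\Lambda,\quad \psi=\mathsf l\vee\mathsf s,\quad \sigma=\mathsf r\vee\mathsf s. \]
Note that $\psi\wedge\sigma=\mathsf s$. We view $\MK$ as a structure of constant, discrete spans. Our aim is a structure in $\CG$ that agrees with $\MK$ under $\psi$ and satisfies additional equations under $\sigma$. Choose inaccessibles $\kappa_0<\kappa_1<\cdots$ larger than $\CK$, with universes $V_n$ as in (S1).

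\subsection{Realizations}

\begin{defi}
A span $X$ is \textbf{tame} if $X_m\to X_l$ is a weak equivalence and $X_r$ is local. It is \textbf{generated} if $X_m\to X_r$ is a local equivalence. A \textbf{realization} of $\Xi\in\CF$ is a fibrant, tame and generated span, identified with $y\ul\Xi$ under $\psi$.
\end{defi}

Up to weak equivalence, a realization is the span $y\ul\Xi=y\ul\Xi\to\loc y\ul\Xi$.

\begin{lem}\label{lem:extend}
\leavevmode
\begin{enumerate}
\item If $X$ is generated and $Y$ is fibrant and tame, then $\Map(X,Y)\to\Map(X_l,Y_l)$ is a weak equivalence.
\item If $X$ and $Y$ realize $\Xi$ and $\Delta$, then restriction to $\psi$ is a trivial Kan fibration $\Map(X,Y)\to\CF(\Xi,\Delta)$.
\item Let $X$ be a realization, and let $X'\subseteq X$ be empty or a realization. Then $(\psi\times X)\cup X'\to X$ has the left lifting property against fibrations between realizations.
\end{enumerate}
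\end{lem}
\begin{proof}
The mapping space is the homotopy limit of the derived mapping spaces
\[ \Map(X_l,Y_l)\to\Map(X_m,Y_l)\leftarrow\Map(X_m,Y_m)\to\Map(X_m,Y_r)\leftarrow\Map(X_r,Y_r). \]
The two maps pointing left are equivalences, which proves (1). For realizations, a map under $\psi$ is determined by its $l$-component, so $\Map(\psi\times X,Y)=\Map(X_l,Y_l)=\CF(\Xi,\Delta)$. This proves (2).

For (3), put $Z=(\psi\times X)\cup X'$ and let $Y$ be a realization. The map $\Map(Z,Y)\to\Map(\psi\times X,Y)$ is a pullback of $\Map(X',Y)\to\Map(\psi\times X',Y)$, so it is a trivial fibration. By 2-out-of-3, so is $\Map(X,Y)\to\Map(Z,Y)$. Hence the pullback-hom of $Z\to X$ with a fibration between realizations is a trivial Kan fibration, and is surjective on vertices.
\end{proof}

\begin{con}\label{con:family}
We construct a fibration $\Tm_n\to\Ty_n$ between realizations of the arities of the same names. It is classified by a map $\Ty_n\to V_n$ such that
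\begin{equation}\label{eq:fib}
\Ty_n\to V_n\times_{V_n^\psi}\Ty_n^\psi
\end{equation}
is a fibration, and $\Ty_n$ is $\kappa_{n+1}$-small.
\end{con}
\begin{proof}[Construction]
Start with a map of $\kappa_0$-small spans of the required homotopy type. By Lemma~\ref{lem:site}(1), their values at the objects of $\psi$ have contractible components. Replacing these values by their sets of components gives an equivalent map $E\to B$ that agrees with $\MK$ under $\psi$.

We apply Lemma~\ref{lem:factor}(1) three times, each time to a map that is invertible under $\psi$. Factoring $B\to B^\psi$ gives a fibrant $B'$, because $B^\psi$ is discrete. Factoring $E\to B'\times_{B^\psi}E^\psi$ gives a fibration $E'\to B'$, which we classify by a map $B'\to V_n$. Factoring $B'\to V_n\times_{V_n^\psi}B^\psi$, whose target is fibrant, gives $\Ty_n$. Let $\Tm_n$ be the pullback of $\widetilde V_n$ to $\Ty_n$. The map $E'\to\Tm_n$ is a weak equivalence by right properness.
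\end{proof}

For $A:X\to\Ty_n$ we write $X.A$ for the pullback of $\Tm_n$.

\begin{lem}\label{lem:closure}
Let $A:X\to\Ty_n$ be a map and $Y\to X.A$ a fibration.
\begin{enumerate}
\item If $X$ is fibrant and tame, so are $X\times\Ty_n$ and $X.A$. If moreover $Y$ is tame, so is $\Pi_AY$.
\item If $X$ realizes $\Xi$, then $X\times\Ty_n$ and $X.A$ realize $\Xi\times\Ty_n$ and $\Xi.A$. If moreover $Y\to X.A$ realizes a fibration $\Xi_1\to\Xi.A$, then $\Pi_AY$ realizes $\Pi_A\Xi_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Products and pullbacks of fibrations are objectwise homotopy limits. They preserve tameness, and by (F1) they preserve realizations.

Put $Z=\Pi_AY$. The ends $Z_l$ and $Z_r$ are the dependent products of the ends, so $Z_r$ is local by Lemma~\ref{lem:local}(1). A vertex $x$ of $X_m(k)$ is a map to $X$ from the constant span $yk$. The fibre of $Z_m(k)$ over $x$ is $\Map_{X.A}(P,Y)$, where $P=x^*(X.A)$. The map $P_m\to P_r$ is equivalent to $y(k.A)\to yk\times_{\loc yk}\loc y(k.A)$, so $P$ is generated by Lemma~\ref{lem:local}(2). By Lemma~\ref{lem:extend}(1), this fibre is equivalent to the corresponding fibre of $Z_l(k)$. Thus $Z$ is tame.

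In case (2), the map $\loc Z_m\to Z_r$ commutes with evaluation. It is therefore the comparison map of Lemma~\ref{lem:site}(2), and $Z$ is generated.
\end{proof}

\subsection{Saturation and replacement}

The next lemma turns internal equalities into ambient homotopies.

\begin{lem}[Saturation]\label{lem:sat}
Let $f:X'\to X$ be a map of realizations that restricts to a weak equivalence of $\CF$. Then $X'\to X\times_{X^\psi}X'^\psi$ is a weak equivalence. Consequently:
\begin{enumerate}
\item if $f$ is a fibration, it has the right lifting property against every monomorphism that is invertible under $\psi$;
\item if $f$ is invertible under $\chi\wedge\psi$ for a sieve $\chi$, it is a weak equivalence under $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
We check the first claim objectwise. The exponentials are discrete, so the pullback is a homotopy pullback. Under $\psi$ the map is an isomorphism. Let $k$ be a triple. At $(k,m)$, the map $X\to X^\psi$ is the weak equivalence $X_m(k)\to X_l(k)$, and similarly for $X'$. At $(k,r)$, the value of $X^\psi$ is $\CS(\pi k,N\Xi)$, and the claim is Lemma~\ref{lem:site}(3).

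In case (1), the map is also a fibration, so it is a trivial fibration. A lifting problem against $f$ along $A\to B$, with $\psi\times B\subseteq A$, gives a lifting problem against it. In case (2), $X'^\psi\to X^\psi$ is invertible under $\chi$.
\end{proof}

By (B2), part (1) applies to every contractible telescope. In particular, a partial element of a singleton $(x,\ p:\Id\,x\,t)$ or $(x,\ p:\Id\,t\,x)$ extends to a total element as soon as it is defined under $\psi$.

\begin{lem}[Replacement]\label{lem:replace}
Let $A:B\to\Ty_n$ be a map, $T\to B$ a fibration with $\kappa_n$-small fibres, and $w:T\to B.A$ a weak equivalence over $B$ that is invertible under $\psi$. There are a map $A':B\to\Ty_n$ and an isomorphism $T\cong B.A'$ over $B$ that agree with $A$ and $w$ under $\psi$.
\end{lem}
\begin{proof}
Apply (S2) to $w$, the fibration $B.A\times\Delta^1$ and the inclusion $B\times\{1\}\to B\times\Delta^1$. The resulting fibration $G$ has $\kappa_n$-small fibres. Its formula shows that $G\to B.A\times\Delta^1$ is invertible over $Z=(B\times\{0\})\cup(\psi\times B\times\Delta^1)$. By (S1), the classifying map given by $A$ on $Z$ extends to a classifying map $B\times\Delta^1\to V_n$ of $G$. Together with $A$, this is a lifting problem of the trivial cofibration $Z\to B\times\Delta^1$ against~\eqref{eq:fib}. Take for $A'$ the value of a lift at $1$.
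\end{proof}

\section{Strictification of the operations}\label{sec:blocks}

\begin{prop}\label{prop:structure}
Let $\Th_w\to\Th'$ be a standard extension such that $S$ is a model of $\Th'$. The family of Construction~\ref{con:family} carries a $\Th_w$-structure that agrees with $\MK$ under $\psi$ and satisfies the equations of $\Th'$ under $\sigma$.
\end{prop}

The proof occupies this section. To each rule or $\eta$-law we attach a sieve $\chi$. It is $\top$ if the rule is strict in $\Th_w$, it is $\sigma$ if the rule is strict only in $\Th'$, and it is $\bot$ otherwise. In every case, $\MK$ satisfies the strict rule under $\chi\wedge\psi$. We interpret the blocks in order, so that each operation agrees with $\MK$ under $\psi$ and each rule is strict under its $\chi$.

At each stage the earlier equations of $\Th_w$ hold, so arities over the earlier blocks can be interpreted. Their interpretations are realizations, by Lemma~\ref{lem:closure}. By Lemma~\ref{lem:extend}, any further operation of $\MK$ then extends from $\psi$ to all of $\CG$, though with no control over equations. We call such an extension \emph{provisional} and mark it with a superscript $0$. Arities that involve provisional operations are realizations as well.

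\subsection{Universes and operations}

Choose a provisional type $\UU_n^0$ and a provisional map $\Ty_n\to\Tm\,\UU_n^0$. The map is a weak equivalence by Lemma~\ref{lem:sat}(2). Lemma~\ref{lem:replace} gives $\UU_n$ with $\Tm\,\UU_n\cong\Ty_n$. The same argument constructs $\mathsf{Lift}$.

For a block of kind (1), we keep a provisional interpretation. This includes $\Id$ and $\refl$.

For a block of kind (2), consider the singleton $(x,\ p:\Id\,x\,t)$ over $\sem\Delta$. It has the element $(o\circ c,o_\beta)$ of $\MK$ under $\psi$, and the element $(t,\refl)$ under $\chi$. These agree under $\chi\wedge\psi$, so by Lemma~\ref{lem:sat}(1) they extend to an element $(x,o_\beta)$. The map $c:\sem\Delta\to\sem\Xi$ is a monomorphism. By Lemma~\ref{lem:extend}(3), there is an operation $o$ that agrees with $\MK$ under $\psi$ and satisfies $o\circ c=x$.

\subsection{Data types}

We interpret every data type by a fibration $T\to\sem\Theta$, with constructors, that has the following property.
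\begin{enumerate}
\item[(Ind)] Let $B\to\sem\Theta$ be any map, and let $Q\to B\times_{\sem\Theta}T$ be a trivial fibration that is invertible under $\psi$. If $Q$ has operations lying over the constructors, then it has a section that commutes with them.
\end{enumerate}
Choose a provisional type former $X^0$ and provisional constructors $c_k^0$. By Lemma~\ref{lem:replace}, it suffices to construct such a $T$, with $\kappa_n$-small fibres, and a weak equivalence $T\to\Tm\,X^0$ that is an isomorphism of algebras under $\psi$. Arithmetic types are treated in Section~\ref{ssec:arith}.

\emph{Without an $\eta$-law.} We work in the internal language of the topos $\CG$, with subobject classifier $\Omega$. Let $W(x)$, for $x:\Tm(X^0\theta)$, be the quotient inductive family with constructors
\begin{align*}
\bar c_k&:(u)(v)\bigl(\bar v:(z)\to W(v\,z)\bigr)\to W(c_k^0\,u\,v),\\
\mathsf{ext}&:(x)(\varphi:\Omega)\bigl(w:\varphi\to W(x)\bigr)\to W(x),
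\end{align*}
and equations $\mathsf{ext}(x,\top,w)=w$ and $\psi\Rightarrow w=w'$. Such families exist in Grothendieck toposes~\cite{FPS22}. This one is $\kappa_n$-small, because its indices and arities are.

Put $T=(x:\Tm(X^0\theta))\times W(x)$, with constructors $(c_k^0,\bar c_k)$. The operation $\mathsf{ext}$ solves lifting problems against monomorphisms, so $T\to\Tm\,X^0$ is a trivial fibration. It is invertible under $\psi$ by the second equation.

For (Ind), choose an operation that extends partial elements of the fibres of $Q$ and is the identity on total elements. It exists because $Q$ is a trivial fibration. Define the section by induction on $W$, using the given operations for $\bar c_k$ and the chosen one for $\mathsf{ext}$. The first equation is respected by this choice. The second is respected because the fibres of $Q$ are singletons under $\psi$.

\emph{With an $\eta$-law.} Here there is one non-recursive constructor $c^0:Y\to\Tm\,X^0$. Let $\chi$ be the sieve of the $\eta$-law. By Lemmas~\ref{lem:constructor} and~\ref{lem:sat}(2), $c^0$ is a weak equivalence under $\chi$. Factor it as $Y\to T'\to\Tm\,X^0$ using Lemma~\ref{lem:factor}(2) for $\psi$. Then apply (S2) to $Y\to T'$ along $\chi\times\sem\Theta\to\sem\Theta$.

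This gives a fibration $T$ with a weak equivalence $T\to T'$. That map is invertible under $\psi$, since $Y\to T'$ is invertible under $\chi\wedge\psi$. By the formula for $T$, the map $Y\to T'$ factors through a map $c:Y\to T$. The constructor $c$ is invertible under $\chi$, so the $\eta$-law holds there once the $\beta$-rule does. It is also injective outside $\psi$, so $Y\sqcup_{\psi\times Y}(\psi\times T)\to T$ is a monomorphism. Lifting against its pullbacks gives (Ind).

\subsection{Eliminators}

Choose provisional $e^0$ and $\beta_k^0$, and let $\chi_k$ be the sieve of $\beta_k$. We omit the parameters $\theta$ and $\zeta$. For $x:T$, let $Q(x)$ be the space of paths $\Delta^1\to\Tm(P\,x)$ that start at $e^0x$. This is a trivial fibration. It is invertible under $\psi$, because $\Tm(P\,x)$ is discrete there.

We define an operation on $Q$ over $c_k$. Given $u$, $v$, paths $\bar v\,z:Q(v\,z)$ and $i:\Delta^1$, put
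\[ t^i=t_k\,u\,v\,(z\mapsto\bar v\,z\,i). \]
Consider the following partial element of the singleton $(x,\ p:\Id\,x\,t^i)$:
\[
\begin{cases}
(e^0(c_k\,u\,v),\ \beta_k^0(u,v))&\text{if }\psi\text{ or }i=0,\\
(t^i,\ \refl)&\text{if }\chi_k\text{ and }i=1.
\end{cases}
\]
The first line is well typed because $\bar v\,z\,i=e^0(v\,z)$ there. The two cases overlap only under $\chi_k\wedge\psi$, where they agree. By Lemma~\ref{lem:sat}(1), the partial element extends to an element $(x^i,p^i)$. The operation returns the path $i\mapsto x^i$.

By (Ind), we obtain a section $\bar e$ of $Q$ that commutes with these operations. Put $e\,x=\bar e\,x\,1$. For $\bar v=\bar e\circ v$ we then have $e\,(c_k\,u\,v)=x^1$ and $t^1=t_k\,u\,v\,(e\circ v)$, so we can put $\beta_k(u,v)=p^1$. These operations agree with $\MK$ under $\psi$, and $\beta_k$ is strict under $\chi_k$.

\subsection{Sets and their laws}

\begin{lem}\label{lem:uip}
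Let $X$ be any interpretation, agreeing with $\MK$ under $\psi$, of a type former for which $\Th_w$ proves UIP. Then the fibres of $\Tm\,X$ are $0$-truncated. Moreover, let $a$ and $b$ be terms of $X$ over any base, and assume given $p:\Id\,a\,b$.
\begin{enumerate}
\item Every partial element of $\Id\,a\,b$ that is defined under $\psi$ extends.
\item If $a=b$ under $\psi$, then $a$ and $b$ are fibrewise homotopic.
\end{enumerate}
\end{lem}
\begin{proof}
Over the arity $(\theta,a,b,p)$, the type $\Id\,a\,b$ is contractible. So (1) follows from Lemma~\ref{lem:sat}(1). Let
\[ E(a,b)=\{q:\Tm(\Id\,a\,b)\mid\psi\Rightarrow(a,q)=(b,\refl)\}. \]
Its inclusion in $\Tm(\Id\,a\,b)$ is a pullback of a map between discrete presheaves, so $E$ is a fibrant family. By Lemma~\ref{lem:sat} for singletons, the sum of $E(a,b)$ over $a$ is contractible. Hence $E(a,b)$ is equivalent to the ambient type of paths from $a$ to $b$. By Lemma~\ref{lem:sat} for $\Id\,a\,b$, the type $E(a,b)$ is contractible whenever it has an element. This proves $0$-truncatedness. For (2), use (1) to extend $\refl$ from $\psi$ to an element of $E(a,b)$.
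\end{proof}

For a set, choose a provisional $X^0$. At each object, $\Tm\,X^0\to\sem\Theta$ is a Kan fibration with $0$-truncated fibres. Its quotient $T$ by fibrewise homotopy is an equivalent covering. An objectwise covering has unique lifts against trivial cofibrations, so $T\to\sem\Theta$ is a fibration. The quotient map is invertible under $\psi$ and has a fibrewise homotopy inverse. Lemma~\ref{lem:replace} gives an interpretation $X$ for which $\Tm\,X\to\sem\Theta$ is a covering.

For a law between terms $a$ and $b$ of $X$, choose a provisional witness. Under $\chi$, the terms $a$ and $b$ are fibrewise homotopic by Lemma~\ref{lem:uip}(2). They are therefore equal, since they take values in a covering. By Lemma~\ref{lem:uip}(1), there is a witness that agrees with $\MK$ under $\psi$ and is $\refl$ under $\chi$.

\subsection{Arithmetic types}\label{ssec:arith}

We need both the laws and (Ind). Treating $\Nat$ first as a set gives a discrete realization $D$, with provisional operations $0$, $\suc$, $+$, $\times$ and $\pred$. As above, the equation of each law holds in $D$ under its $\chi$. By Lemma~\ref{lem:extend}(2), $\pred\circ\suc$ is homotopic to the identity, hence equal to it. So $\suc$ is injective on $D$.

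We make $\suc$ well founded by adding ordinal ranks. View $\CG$ as presheaves of sets on $\CK\times\Lambda\times\Delta$, and let $\lambda<\kappa_0$ be a regular cardinal larger than this category. Let $H(c)$ be the set of functions $h$, from the arrows $c'\to c$ with $c'$ outside $\psi$ to $\lambda$, such that $h(fg)\le h(f)$. This presheaf is terminal under $\psi$.

A map $B\to H$ assigns a rank to each element of $B$ outside $\psi$, in such a way that restriction does not increase ranks. An assignment on a subobject $A\subseteq B$ extends: give $b$ the supremum of the ranks of its restrictions that lie in $A$. So $H\to1$ is a trivial fibration. The natural (Hessenberg) sum and product of ordinals are monotone and make $\lambda$ a commutative semiring. Hence $H$ is a commutative semiring, and we put $\suc\,h=h+1$.

Let $T=D\times H$, with componentwise operations. The map $T\to D$ is a trivial fibration that is invertible under $\psi$, so Lemma~\ref{lem:replace} applies. The equation of each law holds in $T$ under its $\chi$, and Lemma~\ref{lem:uip}(1) supplies the witness as before.

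It remains to prove (Ind). For $\alpha\le\lambda$, let $T_\alpha\subseteq T$ consist of the elements under $\psi$ and the pairs $(x,h)$ with $h(\id)<\alpha$. We build the section over $B\times T_\alpha$ by induction, taking unions at limit ordinals. Outside $\psi$, the map $\suc$ is injective, avoids $0$, and raises the rank by one. So a section over $T_\alpha$ that commutes with the constructors wherever they land in $T_\alpha$ extends uniquely to such a section over $T_\alpha\cup\{0\}\cup\suc(T_\alpha)$. This subobject contains every value of a constructor in $T_{\alpha+1}$. We extend arbitrarily to $T_{\alpha+1}$, using that $Q$ is a trivial fibration. Since $T_\lambda=T$, this completes the proof of Proposition~\ref{prop:structure}.\qed

\section{Coherence theorems}\label{sec:coherence}

Let $\MD$ be the model given by the $r$-components of the structure of Proposition~\ref{prop:structure}. It is a model of $\Th'$. By the Yoneda lemma, the contextual core of its restriction to $\CS$ is $S$. So every morphism $g:M\to\MD$ out of a contextual model of $\Th_w$ induces a morphism $G:M\to S$.

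\begin{lem}\label{lem:lift}
Let $\Gamma\vdash A$ be a type of $\Init_w$, and let $a$ be a term of its image in $M$. Then $Ga$ has a weak lift along $\eta:\Init_w\to S$.
\end{lem}
\begin{proof}
We view $\Gamma$ as the object $\Init_w\sslash\Gamma$ of $\CF$. By initiality, $ga$ is a section of $\sem{\Gamma.A}_r\to\sem\Gamma_r$. By Lemma~\ref{lem:closure}, this map is equivalent to $\loc y\ul{\Gamma.A}\to\loc y\ul\Gamma$. So $ga$ determines a section of $\gamma\ul{\Gamma.A}\to\gamma\ul\Gamma$ in $\CL$.

By (F2) and (F3), the section has the form $\gamma(f)\gamma(w)^{-1}$, where $w:k\to\ul\Gamma$ is a trivial fibration and $f:k\to\ul{\Gamma.A}$ lies over $\ul\Gamma$. We may write $k=(N\Gamma,\Xi,\xi)$. Then $w$ is a weak equivalence of models $i:\Init_w\sslash\Gamma\to\Xi$, and $f$ is a closed term $a'$ of $iA$. Since $N\Gamma$ is represented by $\eta\Gamma$, the map $\xi$ is a morphism $\Xi\to S\sslash\eta\Gamma$ with $\xi i=\eta$.

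Restricting the section to $\CS$ gives $\pi(f)\pi(w)^{-1}=Ga$, that is, $\xi a'=Ga$. Choose a weak lift $a_0$ of $a'$ along $i$. Applying $\xi$ gives an inhabitant of $\Id\,(\eta a_0)\,(Ga)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Th_w\to\Th_s$ be a standard extension.
\begin{enumerate}
\item If $\Th_w$ is homotopy invariant, the extension is a Morita equivalence. This holds in particular if $\Th_w$ is semi-model or has $\Pi$-types with a strict $\beta$-rule.
\item If $\Th_s$ has $\Pi$-types with a strict $\beta$-rule and the extension is a Morita equivalence, then $\Th_w$ is homotopy invariant.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\Init_w[X]$ be a cellular model. Add its generators to both theories as blocks of kind (1). The extension remains standard. The weak theory remains homotopy invariant, since its cellular models were already cellular. So we may assume that $X$ is empty.

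Take $S=\Init_s$ and $\Th'=\Th_s$. Since $\MD$ is a model of $\Th_s$, there is a morphism $g:\Init_s\to\MD$. The induced morphism $G:\Init_s\to\Init_s$ is the identity. By Lemma~\ref{lem:lift}, $\eta$ is a weak equivalence.

(2) Let $\Init_w[X]\to\Init_w[X']$ be a basic $J$-extension. Then $\Init_s[X]\to\Init_s[X']$ is a weak equivalence by (B3), and we conclude by 2-out-of-3.
\end{proof}

We now turn to an arbitrary family $\Th_e$ of internal equalities $p:\Id\,a\,b$, each given over an arity. Recall the theory $\Th_{w,2,e}$ of~\cite[Section~7.2]{Boc20}. It adds to $\Th_w$ an outer family that contains the sorts $\Tm\,A$, with weak identity types $\Id^o$ and with $\Pi$-types over inner types that satisfy a strict $\beta$-rule. For each $p$ in $\Th_e$ it has terms $\widehat p:\Id^o\,a\,b$ and $\widetilde p:\Id^o\,p\,[\widehat p]$, where $[\widehat p]$ is the transport of $\refl$ along $\widehat p$. A model is \emph{acyclic} if every outer loop at an inner term is outer equal to reflexivity.

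\begin{thm}\label{thm:acyclic}
Let $\Th_w$ be a homotopy invariant standard theory, and let $\Th_s$ be obtained by making any family $\Th_e$ strict. If $\Init_{w,2,e}[X]$ is acyclic for every cellular model $\Init_w[X]$, then $\Th_w$ and $\Th_s$ are Morita equivalent.
\end{thm}
\begin{proof}
As before, we may assume that $X$ is empty. Take $S=\Init_s$ and $\Th'=\Th_w$. We extend $\MD$ to a model of $\Th_{w,2,e}$. The outer family is a universe as in (S1), for an inaccessible above all the $\kappa_n$, with the ambient $\Pi$-types and path types.

Let $p:\Id\,a\,b$ belong to $\Th_e$. The elements $(a,\refl)$ and $(b,p)$ of the singleton at $a$ agree under $\mathsf s$, and $\mathsf r\wedge\psi\le\mathsf s$. By Lemma~\ref{lem:sat}(1), they are joined by a path under $\mathsf r$. The two components of this path give $\widehat p$ and $\widetilde p$.

Let $M$ be the contextual core of the $\Th_w$-model $\Init_{w,2,e}$. Initiality gives $g:M\to\MD$, and hence $G:M\to S$. The inner sorts of $\MD$ are discrete on $\CS$, so $G$ identifies types and terms that are outer equal.

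By acyclicity, the quotient $q:M\to Q$ by outer equality is a strong equivalence onto a model of $\Th_s$~\cite[Construction~7.5, Proposition~4.17, Lemma~6.2]{Boc20}. Write $G=G'q$. The unique morphism $s:S\to Q$ is a section of $G'$. Given a term $a$ of $\eta A$ in $S$, choose a term $\tilde a$ of $M$ with $q\tilde a=sa$. Then $G\tilde a=a$, and Lemma~\ref{lem:lift} gives a weak lift of $a$.
\end{proof}

\begin{rem}\label{rem:counter}
Hypothesis (iii) cannot be deleted for all signatures, even when $\Th_e$ consists only of $\J_\beta$. To the theory of weak identity types and strict $\Pi$-types, add constants $A$, $a:A$ and $\ell:\Id\,a\,a$. For the constant motive $P=A$ based at $a$, add the equations $\J\,P\,a\,\refl=a$ and $\J_\beta\,P\,a=\ell$. Making $\J_\beta$ strict forces $\ell=\refl$.

The weak theory does not prove $\Id\,\ell\,\refl$. In simplicial sets, let $\ell$ be a non-trivial loop. A pair $(\J,\J_\beta)$ is a section of a trivial fibration over the arity $(A,x,P,d)$, so we can prescribe its value at one vertex.
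\end{rem}

\section{Homotopy type theory without computation rules}\label{sec:hott}

Let $\HoTT_w$ be the standard theory with $\Id$, $\Pi$, $\Sigma$, $\mathbf 0$, $\mathbf 1$, binary sums and $\Nat$, with their usual eliminators, in which \emph{every} rule is weak. It contains the univalence axiom, in the form that $\Sigma(B:\UU_n)(A\simeq B)$ is contractible for every $A$. We allow any further operations without binders. Since its $\Pi$-types are weak, (B3) does not apply directly.

\begin{thm}\label{thm:hott}
The theory $\HoTT_w$ is homotopy invariant. Hence it is Morita equivalent to each of its standard extensions, including the one with all strict $\beta$-rules and the $\eta$-laws of $\Pi$, $\Sigma$ and $\mathbf 1$.
\end{thm}
\begin{proof}
Let $j:C\to C'=C[b,\ p:\Id\,a\,b]$ be a basic $J$-extension of a cellular model. Let $\rho$ be its retraction that sends $(b,p)$ to $(a,\refl)$. We build a span model whose right end does not distinguish a term $t$ from $j\rho t$.

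\emph{The site.} By (B2) and~\cite{Ber18}, the contexts of $C'$ form a path category, with homotopy equivalences as weak equivalences. In particular they form a fibration category. The morphisms of the homotopy category of a path category are the homotopy classes of maps~\cite{BM18}. With (F2), this gives:
\begin{enumerate}
\item[($*$)] the components of the space of sections of $\gamma(k.A)\to\gamma k$ are the terms of $A$ modulo internal equality.
\end{enumerate}
We repeat Section~\ref{sec:spans} with this category in place of both $\CF$ and $\CK$, with $\mathsf s$ empty, and with the structure of $C'$ as $\MK$. The presheaves $\Ty_n$ and $\Tm_n$ are represented by the contexts $(A:\UU_n)$ and $(A:\UU_n,\,x:A)$. Lemma~\ref{lem:site}(3) is replaced by the fact that $\gamma$ inverts weak equivalences. Everything remains valid except the statement about $\Pi_A$ in Lemma~\ref{lem:closure}(2).

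Thus contexts are interpreted by realizations, and general arities by tame spans. As in Section~\ref{sec:blocks}, we can interpret the universes, $\mathsf{Lift}$ and all operations without binders. By Lemma~\ref{lem:sat}, singletons are contractible at the right end, so there $\Id$ is equivalent to the ambient path type.

\emph{An extension principle.} For the interpretation $X$ of an arity, call a point of $X_r(k)$ \emph{syntactic} if it comes from $X_m(k)\simeq X_l(k)$. Every component of $X_r(k)$ contains a syntactic point. This follows from ($*$) by induction on the arity. Indeed, by Lemma~\ref{lem:local}(2), the fibre of a sort $(\vec x:\Delta)\to\Tm\,B$ over a syntactic point is the space of sections of $\gamma(k.\Delta.B)\to\gamma(k.\Delta)$.

A group of operations is a section $o$ of $Y_l\to X_l$, for a projection of arities $Y\to X$. Suppose that some ambient subobject $Y'\subseteq Y_r$ contains the values of $o$ at syntactic points, and that the fibres of $Y'\to X_r$ are propositions. Then $Y'\to X_r$ is surjective on components, so it is an equivalence. Its inverse is homotopic to $o$ over $X_m$. Since $X$ and $Y$ are tame, these data give a section of $Y\to X$ that extends $o$.

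\emph{Type formers at the right end.} For types $k\vdash A$ and $k.A\vdash B$, application induces a map
\[ \loc y(k.\Pi\,A\,B)\to\Pi_{\loc y(k.A)\to\loc yk}\,\loc y(k.A.B). \]
It is objectwise surjective on components, by ($*$), $\lam$ and $\app_\beta$. By function extensionality, its action on paths from $f$ to $f'$ is equivalent to the map of the same form for the family $\Id\,(\app\,f\,x)\,(\app\,f'\,x)$. So all of its iterated diagonals are surjective on components, and it is an equivalence.

Pairing is a homotopy equivalence of contexts. Hence $\loc y$ sends $\Pi$, $\Sigma$ and $\Id$ to their ambient counterparts. The univalence axiom of $C'$ now says that $\Tm_n\to\Ty_n$ is univalent at the right end.

\emph{The operations with binders.} We apply the extension principle to the following groups, in the order of their dependencies. We take $Y'=Y_r$ except in the second item.
\begin{itemize}
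\item $(\J,\J_\beta)$ over $(A,x,P,d)$. The fibre consists of a section over a contractible type with a prescribed value at one point, up to a path. It is contractible.
\item $(\Pi,\app)$ and $(\Sigma,\mathsf{pair})$ over $(A,B)$. Here $Y'$ says that $\app$, respectively $\mathsf{pair}$, is an ambient equivalence. We have just seen that it contains the syntactic values, and its fibres are propositions by univalence.
\item $(\lam,\app_\beta)$ over $(A,B,b)$. The fibre is a fibre of the equivalence $\app$.
\item $\funext$ with its rule, over $(A,B,f)$, and $\funext\text{-}\app$ with its rule, over $(A,B,f,x)$. The type of functions with a homotopy to $f$ is contractible, so the argument for $\J$ applies.
\item Each remaining eliminator with its rules, over its parameters, motive and methods. A path between two such structures $e$ and $e'$ is equivalently a structure of the same kind for the motive $\Id\,(e\,x)\,(e'x)$, as in~\cite{AGS17}. For $\Nat$, with successor method $s$, the new methods are $\beta_0\cdot\beta_0'^{-1}$ and $h\mapsto\beta_{\suc}\cdot\mathsf{ap}_s\,h\cdot\beta_{\suc}'^{-1}$. The map $Y_r\to X_r$ is surjective on components, hence so are its iterated diagonals. It is therefore an equivalence.
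\end{itemize}
We obtain a $\HoTT_w$-structure in spans whose left end is that of $C'$.

\emph{Conclusion.} We define a morphism $g$ from $C'$ to this model whose left end is the Yoneda embedding. The generators of $C$ are interpreted using Lemma~\ref{lem:extend}(3). By Lemma~\ref{lem:sat}(1), we can interpret $(b,p)$ so that its right end is that of $(a,\refl)$. Then the right end $g_r$ satisfies $g_r=g_rj\rho$.

Let $\Gamma\vdash A$ be a type of $C$ and $t$ a term of $jA$. The sections $gt$ and $gj\rho t$ are maps of realizations. Their left ends are $t$ and $j\rho t$, and their right ends are equal. So $\gamma t$ and $\gamma(j\rho t)$ are homotopic sections. By ($*$), $\rho t$ is a weak lift of $t$. Thus $j$ is a weak equivalence, and the last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Remaining questions}

Two of the examples of~\cite{Boc20} are not standard extensions: the strict groupoid laws for paths, and the strict smash product. We do not settle them. Theorem~\ref{thm:acyclic} gives, for standard theories, the consequence that~\cite[Conjecture~8.1]{Boc20} was meant to provide, but we do not prove the conjecture itself. For weak theories with non-standard strict equations,~\cite[Theorem~8.4]{Boc20} is not superseded, and Remark~\ref{rem:counter} shows that some further hypothesis is needed there.

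\begin{thebibliography}{ACC+17}

\bibitem[ACC+17]{WeakJ} T. Altenkirch, P. Capriotti, T. Coquand, N. A. Danielsson, S. Huber and N. Kraus. Type theory with weak J. TYPES 2017.

\bibitem[AGS17]{AGS17} S. Awodey, N. Gambino and K. Sojakova. Homotopy-initial algebras in type theory. \emph{J. ACM} 63, 2017.

\bibitem[Ber18]{Ber18} B. van den Berg. Path categories and propositional identity types. \emph{ACM Trans. Comput. Log.} 19, 2018.

\bibitem[BM18]{BM18} B. van den Berg and I. Moerdijk. Exact completion of path categories and algebraic set theory. Part I. \emph{J. Pure Appl. Algebra} 222, 2018.

\bibitem[Boc20]{Boc20} R. Bocquet. Coherence of strict equalities in dependent type theories. arXiv:2010.14166.

\bibitem[Boc22]{Boc22} R. Bocquet. External univalence for second-order generalized algebraic theories. arXiv:2211.07487.

\bibitem[Boc23]{Boc23} R. Bocquet. Towards coherence theorems for equational extensions of type theories. arXiv:2304.10343.

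\bibitem[Bro73]{Bro73} K. S. Brown. Abstract homotopy theory and generalized sheaf cohomology. \emph{Trans. Amer. Math. Soc.} 186, 1973.

\bibitem[Cis19]{Cis19} D.-C. Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem[CS26]{CS26} E. Cavallo and C. Sattler. Eliminating reversals from cubical type theories. LICS 2026. arXiv:2605.15080.

\bibitem[FPS22]{FPS22} M. Fiore, A. M. Pitts and S. C. Steenkamp. Quotients, inductive types, and quotient inductive types. \emph{Log. Methods Comput. Sci.} 18, 2022.

\bibitem[Hof95]{Hof95} M. Hofmann. Conservativity of equality reflection over intensional type theory. TYPES 1995.

\bibitem[Isa18]{Isa18} V. Isaev. Morita equivalences between algebraic dependent type theories. arXiv:1804.05045.

\bibitem[Kap17]{Kap17} K. Kapulkin. Locally cartesian closed quasi-categories from type theory. \emph{J. Topol.} 10, 2017.

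\bibitem[KL18]{KL18} K. Kapulkin and P. L. Lumsdaine. The homotopy theory of type theories. \emph{Adv. Math.} 337, 2018.

\bibitem[KL21]{KL21} K. Kapulkin and P. L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem[Kra26]{Kra26} N. Kraus. Extension types for free. arXiv:2607.27387.

\bibitem[Mar26]{Mar26} Y. Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624.

\bibitem[NU22]{NU22} H. K. Nguyen and T. Uemura. $\infty$-type theories. arXiv:2205.00798.

\bibitem[Pet26]{Pet26} M. Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708.

\bibitem[SH21]{SH21} J. Sterling and R. Harper. Logical relations as types: proof-relevant parametricity for program modules. \emph{J. ACM} 68, 2021.

\bibitem[Shu15]{Shu15} M. Shulman. The univalence axiom for elegant Reedy presheaves. \emph{Homology Homotopy Appl.} 17, 2015.

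\bibitem[Shu19]{Shu19} M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.

\bibitem[Spa23]{Spa23} M. Spadetto. Relating homotopy equivalences to conservativity in dependent type theories with computation axioms. arXiv:2303.05623.

\bibitem[Swa18]{Swa18} A. Swan. W-types with reductions and the small object argument. arXiv:1802.07588.

\bibitem[Uem22]{Uem22} T. Uemura. Normalization and coherence for $\infty$-type theories. arXiv:2212.11764.

\end{thebibliography}

\end{document}
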